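\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,dsfont}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\begin{proof}}
\newcommand{\ep}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
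\newcommand{\TT}{\mathcal{T}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\un}{\mathds{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LO}{\mathrm{LO}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Boundaries and invariants of graded twistings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bichon, Neshveyev and Yamashita proved that graded twisting commutes with taking the Poisson boundary of a weakly amenable rigid C$^*$-tensor category. We remove the assumption of weak amenability: for every category the absolutely harmonic natural transformations generate a canonical C$^*$-tensor category, and this construction commutes with all graded twistings. For the Poisson boundaries of suitably chosen random walks the same is true when the grading group is recurrent, and false in general when it is nonamenable. For the Furstenberg--Hamana boundary it is true exactly when the grading group is finite. We also compute the invariants of arbitrary quantum subgroups of twisted algebraic groups, and show that they are classical invariant rings exactly when they are commutative.
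\end{abstract}

\maketitle

\section*{Introduction}

Let $\CC$ be a rigid C$^*$-tensor category graded by a group $\Gamma$, and let $\alpha$ be an action of $\Gamma$ on $\CC$ preserving the degrees. The graded twisting $\CC^{t,\alpha}$ of~\cite{BNY1} has the same objects and morphisms as $\CC$, but its tensor product is $X\otimes\alpha^g(Y)$ for $X$ of degree $g$. This changes the fusion rules, and with them the random walks on the set of simple objects. Nevertheless, Bichon, Neshveyev and Yamashita proved in~\cite[Theorem~5.5]{BNY2} that
$$
\PP(\CC^{t,\alpha})\simeq\PP(\CC)^{t,\alpha}
$$
if $\CC$ is weakly amenable. Here $\PP(\CC)$ is the absolute Poisson boundary, that is, the Poisson boundary~\cite{NY} of any ergodic measure.

Our main goal is to remove weak amenability from this theorem. Without it there are no ergodic measures, so we first have to say which boundary is meant. We consider three candidates, each of which gives back $\PP(\CC)$ in the weakly amenable case, and they turn out to behave quite differently. We also remove the restriction on the quantum subgroup from the other main application of~\cite{BNY2}, which concerns invariant rings. In more detail, the paper is organized as follows.

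\smallskip

Section~\ref{sec:prelim} collects what we need about completely positive maps between categories and about graded twisting.

\smallskip

In Section~\ref{sec:absolute} we construct an absolute Poisson boundary $\PP(\CC)$ for every $\CC$. It is generated by the natural transformations that are harmonic for all measures, and it is obtained in the same way as Hamana's C$^*$-envelope of an operator system~\cite{Ham}. The point is that this envelope, whose definition ignores the tensor product, is automatically a tensor category. As a consequence we get our main result, Theorem~\ref{thm:absolute}: the isomorphism above holds for all $\CC$, $\Gamma$ and $\alpha$. Envelopes for categories that are equivariant by construction are studied in~\cite{HHN,HY}. An automatic equivariance result of a similar kind, for coactions of groups on operator algebras, is proved in~\cite{BBD}.

\smallskip

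In Section~\ref{sec:walks} we turn to individual random walks. If $\Gamma$ is recurrent, for example cyclic, then for every $\CC$ there are generating measures for $\CC$ and $\CC^{t,\alpha}$ whose Poisson boundaries are twistings of each other (Theorem~\ref{thm:recurrent}). For every nonamenable $\Gamma$ we give a counterexample. We do not settle the case of amenable groups that are not recurrent.

\smallskip

In Section~\ref{sec:FH} we consider the Furstenberg--Hamana boundary of Habbestad, Hataishi and Neshveyev~\cite{HHN}. It commutes with twisting whenever $\Gamma$ acts on the isomorphism classes of simple objects through a finite quotient (Theorem~\ref{thm:FH}), and for every infinite quotient there is a counterexample (Theorem~\ref{thm:counter}). In particular, it commutes with all twistings by $\Gamma$ if and only if $\Gamma$ is finite.

\smallskip

Section~\ref{sec:invariants} is algebraic and independent of the others. By~\cite[Theorem~3.9]{BNY2}, the invariant ring of a quantum subgroup of $\GL_{q^{-1},q}(2)$ acting on the quantum plane is a classical invariant ring, provided the subgroup contains the dual of the grading group. We compute the invariants of an arbitrary quantum subgroup of an arbitrary twisted algebraic group. For twisted commutative domains with a locally finite action of $\Gamma$, we show that noncommutativity is the only obstruction to being classical (Theorem~\ref{thm:classical}). The description of quantum subgroups that we start from is a case of the classification of Calder\'on and Galindo~\cite{CG}.

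\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:invariants}, $\CC$ is a small strict rigid C$^*$-tensor category with simple unit, finite direct sums and subobjects, and with an at most countable set $\Irr(\CC)$ of classes of simple objects. We use the conventions of~\cite{NY}. Thus $\CC(U,V)$ is the space of morphisms $U\to V$, $\CC(U)=\CC(U,U)$, and $U_s$ represents $s\in\Irr(\CC)$. For $Y\ne0$ we normalize a standard solution of the conjugate equations to get isometries $r_Y\colon\un\to\bar Y\otimes Y$ and $\bar r_Y=r_{\bar Y}\colon\un\to Y\otimes\bar Y$. Then
\begin{equation}\label{eq:conj}
(r_Y^*\otimes\iota_{\bar Y})(\iota_{\bar Y}\otimes\bar r_Y)=d(Y)^{-1}\iota_{\bar Y}.
\end{equation}

\subsection{Completely positive maps}

By a \emph{category over $\CC$} we mean a strict C$^*$-tensor category $\A$, possibly with nonsimple unit, that contains $\CC$ and has the same objects. Isomorphisms of such categories are strict unitary tensor isomorphisms identical on $\CC$. We omit the completion with respect to subobjects, which can be performed at the very end. In $\A$ we have the partial traces
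$$
(\tr_Y\otimes\iota)(x)=(r_Y^*\otimes\iota)(\iota_{\bar Y}\otimes x)(r_Y\otimes\iota),\qquad
(\iota\otimes\tr_Y)(x)=(\iota\otimes\bar r_Y^*)(x\otimes\iota_{\bar Y})(\iota\otimes\bar r_Y).
$$
A \emph{tensor ideal} of $\A$ is a family of closed subspaces $I(U,V)\subset\A(U,V)$ stable under composition and tensor product with arbitrary morphisms. It is proper if $\iota_\un\notin I(\un)$.

A \emph{ucp map} $\theta\colon\A\to\BB$ is a family of linear maps $\A(U,V)\to\BB(U,V)$, unital and positive for $U=V$, such that $\theta(SxT)=S\theta(x)T$ for all morphisms $S,T$ of $\CC$. Since $\CC$ has direct sums, these maps are completely positive. Any finite set of morphisms can be placed in one algebra $\A(U)$, so the Schwarz inequality and the theory of multiplicative domains apply. We call $\theta$ \emph{right linear} if $\theta(x\otimes\iota_Y)=\theta(x)\otimes\iota_Y$ for all $Y$. We call it \emph{$\CC$-linear} if in addition $\theta(\iota_Y\otimes x)=\iota_Y\otimes\theta(x)$ for all $Y$. A $\CC$-linear ucp map with ucp inverse is multiplicative, hence it is an isomorphism of categories over $\CC$.

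The basic example of a category over $\CC$ is $\hat\CC$. Its morphisms $U\to V$ are the bounded natural transformations $\eta=(\eta_X\colon X\otimes U\to X\otimes V)_X$, with
$$
(\eta\otimes\iota_Y)_X=\eta_X\otimes\iota_Y,\qquad(\iota_Y\otimes\eta)_X=\eta_{X\otimes Y}.
$$
We have $\hat\CC(\un)=\ell^\infty(\Irr(\CC))$. For $s\in\Irr(\CC)$ and for a state $m$ on this algebra, the formulas
$$
P_s(\eta)_X=(\tr_{U_s}\otimes\iota)(\eta_{U_s\otimes X}),\qquad P_m(\eta)_X=m\big(s\mapsto P_s(\eta)_X\big)
$$
define $\CC$-linear ucp maps of $\hat\CC$. The fixed points of $P_m$ are called $m$-harmonic. The common fixed points of all $P_s$ are called \emph{absolutely harmonic}, and we denote their collection by $\SSS=\SSS(\CC)$. It contains $\CC$ and is stable under adjoints, under composition with morphisms of $\CC$, and under tensoring with identities on either side.

The following categorical form of the Poisson integral is known, cf.~\cite[Section~4]{HHN}.

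\begin{lemma}\label{lem:poisson}
Let $\A$ be a category over $\CC$ and $\omega$ a state on $\A(\un)$. Then
\begin{enumerate}
\item $\omega$ extends uniquely to a right linear ucp map $E_\omega\colon\A\to\CC$;
\item the formula $\Theta_\omega(x)_X=E_\omega(\iota_X\otimes x)$ defines a $\CC$-linear ucp map $\A\to\hat\CC$, and every such map arises from a state in this way;
\item $\Theta_\omega$ annihilates every tensor ideal $I$ such that $\omega(I(\un))=0$.
\end{enumerate}
\end{lemma}

\bp
A right linear map commutes with right partial traces, so we must have
$$
\tr_U\big(TE_\omega(x)\big)=\omega\big((\iota\otimes\tr_U)(Tx)\big),\qquad x\in\A(U,V),\ T\in\CC(V,U).
$$
This determines $E_\omega$. Conversely, the formula defines a ucp map, because $d(U)(\iota\otimes\tr_U)$ is positive and allows morphisms of $\CC$ to be moved cyclically. This map is right linear because $\iota\otimes\tr_{U\otimes Y}=(\iota\otimes\tr_U)(\iota\otimes\tr_Y)$. Part (iii) and the first half of (ii) are now immediate. Finally, a $\CC$-linear map $\theta\colon\A\to\hat\CC$ satisfies $\theta(x)_X=\theta(\iota_X\otimes x)_\un$, and (i) applies to $x\mapsto\theta(x)_\un$.
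\ep

In particular, the $\CC$-linear ucp maps of $\hat\CC$ are exactly the maps $\Theta_m=P_m$. If $\A(\un)=\C$, there is only one $\CC$-linear ucp map $\Theta\colon\A\to\hat\CC$. Then $P_s\Theta=\Theta$ for all $s$, so $\Theta$ takes values in $\SSS$.

\subsection{Idempotents}

We give the set of ucp maps $\Phi$ of $\hat\CC$ the compact topology of convergence of all the components $\Phi(x)_X$. By~\cite[Proposition~2.1]{HHN}, which abstracts an argument of Hamana, a nonempty closed convex semigroup $\MM$ of such maps contains an idempotent $\Pi$ with
\begin{equation}\label{eq:minimal}
\Pi\Phi\Pi=\Pi\quad\text{for all}\ \Phi\in\MM.
\end{equation}
We call it a \emph{minimal idempotent} of $\MM$. The image of any ucp idempotent $\Pi$ is a C$^*$-category for the Choi--Effros product $x\circ y=\Pi(xy)$, see~\cite{CE}. The norms, the positive cones and the composition with morphisms of $\CC$ are those of $\hat\CC$. If $\Pi$ is $\CC$-linear, its image is a category over $\CC$.

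For a probability measure $\mu$ on $\Irr(\CC)$, a cluster point $\Pi_\mu$ of the Ces\`aro means of the powers of $P_\mu$ is a $\CC$-linear idempotent onto the $\mu$-harmonic elements. Its image is the Poisson boundary $\PP_\mu(\CC)$ of~\cite{NY}. The measure is \emph{ergodic} if this category has simple unit, and $\CC$ is \emph{weakly amenable} if an ergodic measure exists. For ergodic $\mu$, the remark after Lemma~\ref{lem:poisson} shows that the $\mu$-harmonic elements are exactly the absolutely harmonic ones. We say that $\mu$ is \emph{generating} if every simple object occurs in a tensor product of objects from its support.

\subsection{Graded twisting}

Assume that $\CC=\bigoplus_{g\in\Gamma}\CC_g$ is graded, with all $\CC_g\neq0$, and that $\alpha$ is an action of $\Gamma$ by unitary monoidal autoequivalences preserving every $\CC_g$. As in~\cite[Sections~4.2 and~5]{BNY2}, we may assume that $\alpha$ is a strict action by strict tensor automorphisms.

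Let $\A$ be a category over $\CC$ with no nonzero morphisms between objects of different degrees, and suppose that $\alpha$ extends to an action of the same kind on $\A$. Then $\A^{t,\alpha}$ is the C$^*$-category $\A$ with the tensor product
$$
x\otimes_\alpha y=x\otimes\alpha^g(y)\quad\text{for}\ x\ \text{of degree}\ g.
$$
It is a category over $\CC^{t,\alpha}$. This applies to $\hat\CC$, with $\alpha^g(\eta)_X=\alpha^g(\eta_{\alpha^{g^{-1}}(X)})$. Note that $\alpha^gP_s=P_{gs}\alpha^g$. We will use the following result, whose proof does not involve weak amenability.

\begin{proposition}[{\cite[Lemma~5.3 and Theorem~5.5]{BNY2}}]\label{prop:F}
The formula $F(\eta)_X=\alpha^h(\eta)_X$, $X\in\CC_h$, defines an isomorphism $F\colon\hat\CC^{\,t,\alpha}\to\widehat{\CC^{t,\alpha}}$ of categories over $\CC^{t,\alpha}$. It maps $\SSS(\CC)$ onto $\SSS(\CC^{t,\alpha})$.
\end{proposition}

\section{Absolute Poisson boundaries}\label{sec:absolute}

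\subsection{The envelope of the absolutely harmonic elements}

Let $\TT\subset\hat\CC$ be the closed linear span of the compositions of absolutely harmonic elements. It is a category over $\CC$. Let $\MM$ be the closed convex semigroup of \emph{all} ucp maps of $\hat\CC$ fixing $\SSS$ pointwise. No compatibility with the tensor product is required here. Put
$$
J=\{x\in\TT\mid\Phi(x)=0\ \text{for some}\ \Phi\in\MM\}.
$$
This is the analogue for $\SSS\subset\TT$ of the Shilov ideal, and the first lemma follows Hamana's approach to it~\cite{Ham}.

\begin{lemma}\label{lem:mult}
Let $\Pi$ be a minimal idempotent of a closed convex subsemigroup $\MM'\subset\MM$. Then $\Pi|_\TT$ is a $*$-functor into the image of $\Pi$, and $\Pi\Phi=\Pi$ on $\TT$ for every $\Phi\in\MM'$. If $\MM'=\MM$, the kernel of this functor is $J$.
\end{lemma}

\bp
Let $\Phi$ be an element of $\MM'$ or the identity, and let $\eta\in\SSS$. The Schwarz inequality gives $\eta^*\eta\le\Phi(\eta^*\eta)$ and $\eta^*\eta\le\Pi(\eta^*\eta)$. Hence
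$$
\eta^*\circ\eta=\Pi(\eta^*\eta)\le\Pi\Phi(\eta^*\eta)\le\Pi\Phi\Pi(\eta^*\eta)=\eta^*\circ\eta.
$$
Thus the selfadjoint family $\SSS$ lies in the multiplicative domain of $\Pi\Phi$, viewed as a map into the image of $\Pi$. It follows that $\Pi\Phi|_\TT$ is the unique $*$-functor that is identical on $\SSS$. This proves the first two claims, and the third follows from the second.
\ep

So $J$ is stable under composition. The key fact is that it is also stable under tensor products.

\begin{proposition}\label{prop:ideal}
The ideal $J$ is the largest proper tensor ideal of $\TT$.
\end{proposition}

\bp
Let $\Pi$ be a minimal idempotent of $\MM$ and $\II$ its image. For $Y\ne0$ and a morphism $x$ of $\hat\CC$ put
$$
L_Y(x)=\Pi(\iota_Y\otimes x),\qquad \Phi_Y(x)=(r_Y^*\otimes\iota)\,L_{\bar Y}L_Y(x)\,(r_Y\otimes\iota).
$$
The map $L_Y$ is unital and completely positive, and it satisfies $L_Y(SxT)=(\iota\otimes S)L_Y(x)(\iota\otimes T)$ for $S,T$ in $\CC$. For $\eta\in\SSS$ we have $L_Y(\eta)=\iota_Y\otimes\eta\in\SSS$. Hence $\Phi_Y\in\MM$, and $\Pi\Phi_Y=\Phi_Y$. By~\eqref{eq:minimal} and Lemma~\ref{lem:mult} we get
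\begin{equation}\label{eq:PhiY}
\Phi_Y(z)=z\quad(z\in\II),\qquad\Phi_Y(x)=\Pi(x)\quad(x\in\TT).
\end{equation}

Write $\Psi=L_{\bar Y}L_Y$. Take a selfadjoint $z\in\II(V)$ and put $v=r_Y\otimes\iota_V$ and $w=\Psi(z)v-vz$. By~\eqref{eq:PhiY} we have $v^*\Psi(z)v=z$ and $v^*\Psi(z\circ z)v=z\circ z$. The Schwarz inequality for $\Psi\colon\II(V)\to\II(\bar Y\otimes Y\otimes V)$ now gives
$$
w^*\circ w=v^*\big(\Psi(z)\circ\Psi(z)\big)v-z\circ z\le v^*\Psi(z\circ z)v-z\circ z=0.
$$
Therefore $w=0$, that is,
\begin{equation}\label{eq:intertwine}
(r_Y^*\otimes\iota_V)\Psi(z)=z\,(r_Y^*\otimes\iota_V).
\end{equation}

Now let $x\in J(U)$ be positive, and put $z=L_{\bar Y}(x)\in\II(\bar Y\otimes U)$. By~\eqref{eq:PhiY} applied to $\bar Y$,
$$
(\bar r_Y^*\otimes\iota_U)L_Y(z)(\bar r_Y\otimes\iota_U)=\Pi(x)=0.
$$
As $L_Y(z)$ is positive, this means that $L_Y(z)(\bar r_Y\otimes\iota_U)=0$. Applying $L_{\bar Y}$ we obtain
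$$
\Psi(z)(\iota_{\bar Y}\otimes\bar r_Y\otimes\iota_U)=0.
$$
Multiply this on the left by $r_Y^*\otimes\iota_{\bar Y\otimes U}$. By~\eqref{eq:intertwine} and~\eqref{eq:conj} the result is $d(Y)^{-1}z=0$. Thus $\iota_{\bar Y}\otimes x\in J$. For arbitrary $x\in J$ we apply this to $x^*x$.

The only property of the tensor product used so far is that $\SSS$ is stable under tensoring with identities, and this holds on both sides. The mirror image of the argument therefore shows that $J\otimes\iota_Y\subset J$. So $J$ is a tensor ideal, and it is proper since the elements of $\MM$ are unital.

Finally, let $I$ be a proper tensor ideal of $\TT$. Choose a state $m$ on $\hat\CC(\un)$ vanishing on $I(\un)$. Then $P_m\in\MM$, and $P_m$ annihilates $I$ by Lemma~\ref{lem:poisson}. Hence $I\subset J$.
\ep

\begin{definition}
The \emph{absolute Poisson boundary} of $\CC$ is the category $\PP(\CC)=\TT/J$ over $\CC$.
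\end{definition}

The next proposition shows that this agrees with the terminology of~\cite{BNY2}.

\begin{proposition}\label{prop:properties}
The category $\PP(\CC)$ has the following properties:
\begin{enumerate}
\item it contains $\SSS$ isometrically, is generated by $\SSS$, and has no nonzero proper tensor ideals;
\item for every probability measure $\mu$, it is a quotient of the C$^*$-subcategory of $\PP_\mu(\CC)$ generated by $\SSS$;
\item if $\CC$ is weakly amenable, it coincides with $\PP_\mu(\CC)$ for every ergodic $\mu$.
\end{enumerate}
\end{proposition}

\bp
Part (i) follows from Lemma~\ref{lem:mult} and Proposition~\ref{prop:ideal}. Lemma~\ref{lem:mult} with $\MM'=\{\Pi_\mu\}$ shows that $\Pi_\mu$ is a $*$-functor of $\TT$ onto the subcategory in (ii). Its kernel lies in $J$ by definition, which proves (ii). If $\mu$ is ergodic, this subcategory is $\SSS=\PP_\mu(\CC)$, and the quotient map is isometric on it by (i).
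\ep

\subsection{Twisting}

Since the definition of $J$ does not mention the tensor product, we can now prove the main result.

\begin{theorem}\label{thm:absolute}
Let $\CC$ be any $\Gamma$-graded rigid C$^*$-tensor category and $\alpha$ an action of $\Gamma$ preserving the degrees. Then $\alpha$ extends to $\PP(\CC)$, and $F$ induces an isomorphism
$$
\PP(\CC)^{t,\alpha}\simeq\PP(\CC^{t,\alpha})
$$
of categories over $\CC^{t,\alpha}$.
\end{theorem}

\bp
The families $\TT$, $\MM$ and $J$ are determined by the C$^*$-category $\hat\CC$ together with its subfamilies $\CC\subset\SSS$. Every $\alpha^g$ is an automorphism of these data, so it preserves $\TT$ and $J$ and descends to $\PP(\CC)$. By Proposition~\ref{prop:F}, the functor $F$ is an isomorphism of these data onto the corresponding data for $\CC^{t,\alpha}$. Hence it maps $\TT$ and $J$ onto their counterparts for $\CC^{t,\alpha}$. By Proposition~\ref{prop:ideal}, both quotients inherit their tensor products from $\hat\CC^{\,t,\alpha}$ and $\widehat{\CC^{t,\alpha}}$. As $F$ is a strict tensor functor, so is the induced isomorphism.
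\ep

By Proposition~\ref{prop:properties}(iii), this contains the theorem of~\cite{BNY2}. The following example shows that outside the weakly amenable case $\PP(\CC)$ can be strictly larger than $\SSS$.

\begin{example}
Let $\CC=\Rep U_F^+$ for a free unitary quantum group not of Kac type, with fundamental representation $u$. We claim that $\PP(\CC)$ has nonsimple unit. On the other hand $\SSS(\un)=\C$, since an absolutely harmonic function satisfies $f(s)=P_s(f)(\un)=f(\un)$.

Let $\A$ be the category over $\CC$ whose morphisms are all linear maps between the underlying Hilbert spaces. It has simple unit, so $\eta=\Theta(T)$ is absolutely harmonic for every $T\in\A(u)$. The two partial traces of $T$ are $d(u)^{-1}\Tr(\rho_u^{\pm1}T)$, where $\rho_u\ne1$ is the Woronowicz character. We can thus choose $T=T^*$ with $(\iota\otimes\tr_u)(T)=0$ and $(\tr_u\otimes\iota)(T)\ne0$. Then $(\iota\otimes\tr_u)(\eta)=0$ and $r_u^*\eta_{\bar u}r_u\neq0$. Consider
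$$
f=(\iota\otimes\tr_u)(\eta^2)\in\TT(\un),\qquad f(\bar u)>0.
$$

By~\cite{Ban}, the simple objects are the words in $u$ and $\bar u$, and $w\otimes u^n$ is the sum of the words $w_0u^{n-k}$ over all factorizations $w=w_0\bar u^k$ with $0\le k\le n$. Moreover, the dimension of a word is at least that of any initial segment. If $w$ does not end in $\bar u$, then $w\otimes u$ is simple, so $\eta_w$ is a scalar with zero trace and $f(w)=0$. Hence only the term $k=n$ contributes to $P_w(f)(u^n)$, and
$$
P_w(f)(u^n)\le d(u)^{-n}\|f\|\quad\text{for all}\ w.
$$
Suppose that $f-c\in J$ for a scalar $c$, and choose $m$ such that $P_m$ annihilates $J$. Then $P_m(f)=c$, and the estimate gives $c=0$. But $P_m(f)\ge f$ by the Schwarz inequality, so $c\ge f(\bar u)>0$. This contradiction proves the claim.
\end{example}

\section{Poisson boundaries of random walks}\label{sec:walks}

We now ask whether there are generating measures $\mu$ and $\mu'$ such that $\alpha$ extends to $\PP_\mu(\CC)$ and $\PP_\mu(\CC)^{t,\alpha}\simeq\PP_{\mu'}(\CC^{t,\alpha})$. We need a categorical version of Furstenberg's lemma on recurrent subgroups~\cite{Fur1}.

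\begin{lemma}\label{lem:induce}
Let $\EE$ be a category satisfying our standing assumptions and graded by a group $\Omega$, with all components nonzero. Let $H\subset\Omega$ be a subgroup and $\EE_H=\bigoplus_{h\in H}\EE_h$. Assume that $\lambda$ is a generating measure on $\Irr(\EE)$ such that the induced random walk on $\Omega/H$ is recurrent. Then the full subcategory of $\PP_\lambda(\EE)$ on the objects of $\EE_H$ is isomorphic over $\EE_H$ to $\PP_{\lambda_H}(\EE_H)$, for a generating measure $\lambda_H$ on $\Irr(\EE_H)$.
\end{lemma}

\bp
Let $s_1,s_2,\dots$ be independent with law $\lambda$, and put $Z_n=U_{s_n}\otimes\dots\otimes U_{s_1}$. For $x\in\Omega/H$ let $\tau$ be the first $n\ge1$ with $\deg(Z_n)x=H$. It is almost surely finite, since the walk on $\Omega/H$ is irreducible and recurrent. Define a probability measure by
$$
\lambda_x(t)=\mathbb E\big[\dim\EE(U_t,Z_\tau)\,d(U_t)/d(Z_\tau)\big].
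$$
If the degree of $X$ lies in $x$, then
$$
P_{\lambda_x}(\eta)_X=\mathbb E\big[(\tr_{Z_\tau}\otimes\iota)(\eta_{Z_\tau\otimes X})\big],
$$
and this involves only the values of $\eta$ on $\EE_H$. The measure $\lambda_H$ is concentrated on $\Irr(\EE_H)$. It is generating, as we see by cutting paths at their returns to $H$.

If $\eta$ is $\lambda$-harmonic, then $(\tr_{Z_n}\otimes\iota)(\eta_{Z_n\otimes X})$ is a bounded martingale in a finite dimensional space. By optional stopping, $\eta_X=P_{\lambda_x}(\eta)_X$. So the restriction of $\eta$ to $\EE_H$ is $\lambda_H$-harmonic and determines $\eta$.

Conversely, let $\xi$ be $\lambda_H$-harmonic and put $\eta_X=P_{\lambda_x}(\xi)_X$ for $X$ of degree in $x$. Then $\eta$ extends $\xi$, and conditioning on $s_1$ shows that $\eta$ is $\lambda$-harmonic. Thus restriction is an $\EE_H$-linear ucp map with ucp inverse.
\ep

A group is called \emph{recurrent} if it carries a recurrent random walk defined by a generating probability measure. Examples are the finite groups and the groups containing $\Z$ or $\Z^2$ as a subgroup of finite index.

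\begin{theorem}\label{thm:recurrent}
Assume that $\Gamma$ is recurrent. Then for any $\CC$ and $\alpha$ there are generating measures $\mu$ on $\Irr(\CC)$ and $\mu'$ on $\Irr(\CC^{t,\alpha})$ such that $\alpha$ extends to $\PP_\mu(\CC)$ and
$$
\PP_\mu(\CC)^{t,\alpha}\simeq\PP_{\mu'}(\CC^{t,\alpha})
$$
as categories over $\CC^{t,\alpha}$.
\end{theorem}

\bp
Consider the crossed product $\EE=\CC\rtimes\Gamma$, with
$$
(X\boxtimes h)\otimes(Y\boxtimes k)=(X\otimes\alpha^h(Y))\boxtimes hk.
$$
It is graded by $\Omega=\Gamma\times\Gamma$, with $\deg(X\boxtimes h)=(\deg X,h)$. We have $\CC=\EE_{\Gamma\times\{e\}}$ and $\CC^{t,\alpha}=\EE_D$, where $D$ is the diagonal subgroup.

Let $\kappa$ be a generating recurrent measure on $\Gamma$. Averaging it with $\delta_e$ we may assume that $\kappa(e)>0$. Put $\check\kappa(g)=\kappa(g^{-1})$, so that $\kappa\times\check\kappa$ is generating on $\Omega$. Choose a measure $\lambda$ on $\Irr(\EE)$ with image $\kappa\times\check\kappa$ that charges every simple object whose degree is in the support of $\kappa\times\check\kappa$. Then $\lambda$ is generating. Indeed, if the degree of $W$ is a product $g_1\cdots g_n$ of elements of this support, take a product $Z$ of simple objects of degrees $g_2,\dots,g_n$. Then $W\subset(W\otimes\bar Z)\otimes Z$, and $W\otimes\bar Z$ has degree $g_1$.

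The probabilities of return to the base point after $n$ steps, in $\Omega/(\Gamma\times\{e\})$ and in $\Omega/D$, are
$$
\kappa^{*n}(e)\qquad\text{and}\qquad\sum_g\kappa^{*n}(g)\kappa^{*n}(g^{-1})=\kappa^{*2n}(e).
$$
Both series diverge, the second one because $\kappa^{*(2n+2)}(e)\ge\kappa(e)\kappa^{*(2n+1)}(e)$. By Lemma~\ref{lem:induce}, the full subcategories $\BB$ and $\BB'$ of $\PP_\lambda(\EE)$ on the objects of $\CC$ and $\CC^{t,\alpha}$ are of the form $\PP_\mu(\CC)$ and $\PP_{\mu'}(\CC^{t,\alpha})$, with $\mu$ and $\mu'$ generating.

Let $\iota_g$ be the identity of the invertible object $\un\boxtimes g$. The formula $\alpha^g(x)=\iota_g\otimes x\otimes\iota_{g^{-1}}$ extends $\alpha$ to $\BB$. Sending a morphism $x$ of degree $g$ to $x\otimes\iota_g$, we get an isomorphism of C$^*$-categories $\BB\to\BB'$. It is a strict tensor functor on $\BB^{t,\alpha}$, since
$$
(x\otimes\iota_g)\otimes(y\otimes\iota_h)=x\otimes\alpha^g(y)\otimes\iota_{gh}.\qedhere
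$$
\ep

Some restriction on $\Gamma$ is necessary, already for the categories $\Hilb_N$ of finite dimensional Hilbert spaces graded by a countable group $N$. If $\A$ is a category over $\Hilb_N$, then $N$ acts on $\A(\un)$ by $\iota_k\otimes f=(kf)\otimes\iota_k$. For $\A=\PP_\mu(\Hilb_N)$ this is the action on $L^\infty(B,\nu)$, where $(B,\nu)$ is the usual Poisson boundary of $(N,\check\mu)$.

\begin{proposition}\label{prop:nonamenable}
Let $\Gamma$ be a countable nonamenable group and $\FF$ the free group on the symbols $x_h$, $h\in\Gamma$. Grade $N=\FF\times\Gamma$ by the second factor, and let $\alpha_g$ send $x_h$ to $x_{gh}$ and fix the second factor. Then $\alpha$ does not extend to $\PP_\mu(\Hilb_N)$ for any generating $\mu$.
\end{proposition}

\bp
An extension would give a nonsingular action of $\Gamma$ on $B$ with $\alpha^g(kb)=\alpha_g(k)\alpha^g(b)$ for $k\in N$. The group $N$ acts on the Cayley tree of $\FF$ through its first factor. By~\cite[Theorem~1.1]{MT}, the random walk $(k_n)_n$ almost surely converges to an end of this tree, and the hitting measure is the only stationary probability measure on the space $\partial\FF$ of ends. So we get an $N$-equivariant measurable map $\xi\colon B\to\partial\FF$.

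This map is essentially unique. Indeed, for any such map $\xi'$ the measure $\xi'_*\nu$ is stationary, hence equal to $\xi_*\nu$, and by martingale convergence $\delta_{\xi'(b)}=\lim_nk_n\xi'_*\nu$ along almost every path with boundary point $b$. Applying this to $\xi'=\alpha_g^{-1}\xi\alpha^g$, we see that $\xi$ is $\Gamma$-equivariant.

Write $\xi(b)$ as an infinite reduced word $x_{h_1}^{\pm1}x_{h_2}^{\pm1}\cdots$ and define
$$
\Phi_n\colon\ell^\infty(\Gamma)\to L^\infty(B),\qquad\Phi_n(f)(b)=\frac1n\sum_{i=1}^nf(h_i).
$$
These maps are unital, positive and $\Gamma$-equivariant, and $\|k\Phi_n(f)-\Phi_n(f)\|=O(1/n)$ for every $k\in N$. A pointwise weak$^*$ cluster point is therefore a $\Gamma$-equivariant map into $L^\infty(B)^N=\C$. This is an invariant mean on $\Gamma$, a contradiction.
\ep

\begin{remark}
We do not know whether Theorem~\ref{thm:recurrent} holds for amenable groups that are not recurrent, such as $\Z^3$.
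\end{remark}

\section{Furstenberg--Hamana boundaries}\label{sec:FH}

Let $\Pi$ be a minimal idempotent of the semigroup $\{P_m\}_m$ of $\CC$-linear ucp maps of $\hat\CC$. Its image $\partial\CC$ is the \emph{Furstenberg--Hamana boundary} of $\CC$, see~\cite[Section~4]{HHN}. By~\eqref{eq:minimal}, the category $\BB=\partial\CC$ has the following two properties:
\begin{itemize}
\item[(a)] there is a $\CC$-linear ucp map $\hat\CC\to\BB$;
\item[(b)] the identity is the only $\CC$-linear ucp map $\BB\to\BB$.
\end{itemize}
They characterize it among the categories over $\CC$. Indeed, if $\BB$ has both properties, then the maps $\partial\CC\subset\hat\CC\to\BB$ and $\Pi\Theta_\omega\colon\BB\to\partial\CC$ are mutually inverse.

Also, $\partial\CC$ has no nonzero proper tensor ideals. For if $I$ is a proper tensor ideal and $\omega$ vanishes on $I(\un)$, then the identity map $\Pi\Theta_\omega$ annihilates $I$.

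By Lemma~\ref{lem:mult}, $\Pi|_\TT$ is a $*$-functor and equals $\Pi P_m|_\TT$ for every $m$. Choosing $P_m$ that annihilates $J$, we see that its kernel is $J$. Thus $\PP(\CC)\subset\partial\CC$. If $\mu$ is ergodic we can take $\Pi=\Pi_\mu$, so the two categories coincide in the weakly amenable case.

Any action $\alpha$ extends uniquely to $\partial\CC$, by the maps $\Pi\alpha^g|_{\partial\CC}$. That these maps form an action, and the uniqueness, both follow from (b). We denote the extension again by $\alpha$. The category $(\partial\CC)^{t,\alpha}$ is therefore always defined, and the question is whether it satisfies (a) and (b) over $\CC^{t,\alpha}$. Throughout this section $\Lambda$ is the kernel of the action of $\Gamma$ on $\Irr(\CC)$.

\subsection{Finite quotients}

Let each of $\A$ and $\BB$ be either $\hat\CC$ or $\partial\CC$. Denote by $W(\A,\BB)$ the convex set of right linear ucp maps $\theta\colon\A\to\BB$ such that $\theta(\iota_Y\otimes x)=\iota_Y\otimes\theta(x)$ for all $Y\in\CC_e$. The group $\Gamma$ acts on this set on the right by $\theta_g=\alpha^{g^{-1}}\theta\alpha^g$. There is also a second action.

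\begin{lemma}\label{lem:two}
For $\theta\in W(\A,\BB)$ and $g\in\Gamma$ there is a unique $\theta^g\in W(\A,\BB)$ such that
\begin{equation}\label{eq:thetag}
\theta(\iota_Y\otimes x)=\iota_Y\otimes\theta^g(x)\quad\text{for all}\ Y\in\CC_g.
\end{equation}
This is an affine right action commuting with the first one. Furthermore,
\begin{enumerate}
\item $\theta$ is $\CC$-linear if and only if $\theta^g=\theta$ for all $g$;
\item $\theta$ is a $\CC^{t,\alpha}$-linear map $\A^{t,\alpha}\to\BB^{t,\alpha}$ if and only if $\theta^g=\theta_{g^{-1}}$ for all $g$;
\item $\theta_\lambda=\theta$ for all $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}

\bp
Fix a nonzero $Z\in\CC_g$ and put $\theta^g(x)=(\tr_Z\otimes\iota)\theta(\iota_Z\otimes x)$. This is a right linear ucp map. For $Y\in\CC_g$ the object $Y\otimes\bar Z$ has degree $e$, so
$$
\iota_Y\otimes\theta^g(x)=(\iota_Y\otimes r_Z^*\otimes\iota)\,\theta(\iota_{Y\otimes\bar Z\otimes Z}\otimes x)\,(\iota_Y\otimes r_Z\otimes\iota)=\theta(\iota_Y\otimes x).
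$$
Tensoring with a nonzero identity is injective, so~\eqref{eq:thetag} determines $\theta^g$. This identity then gives $\theta^g\in W(\A,\BB)$, $(\theta^g)^h=\theta^{gh}$, $(\theta_g)^h=(\theta^h)_g$, and (i).

Right linearity, and left linearity in degree $e$, mean the same for the twisted and the untwisted tensor products. Twisted left linearity in degree $g$ reads $\theta(\iota_Y\otimes\alpha^g(x))=\iota_Y\otimes\alpha^g\theta(x)$, that is, $\theta^g\alpha^g=\alpha^g\theta$. This proves (ii).

For (iii), assume first that $\A=\BB=\hat\CC$. By Lemma~\ref{lem:poisson}(i), for every $h$ there is a state $m_h$ such that $\theta^{h^{-1}}(x)_\un=E_{m_h}(x)$. For $X\in\CC_h$ we get
$$
\theta(x)_X=(\iota_X\otimes\theta(x))_\un=\theta^{h^{-1}}(\iota_X\otimes x)_\un=P_{m_h}(x)_X.
$$
For $\lambda\in\Lambda$ the automorphism $\alpha^\lambda$ commutes with all $P_s$ and preserves the degrees, so it commutes with $\theta$. In particular it commutes with $\Pi$. Hence $\Pi$ and the inclusion $\partial\CC\subset\hat\CC$ are both $\Lambda$-equivariant, and composing with them reduces the other cases to this one.
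\ep

We can now average over $\Gamma/\Lambda$. The argument is modelled on the invariance of the Furstenberg boundary of a group under passage to subgroups of finite index, for which see~\cite{Gla}.

\begin{theorem}\label{thm:FH}
If $\Gamma$ acts on $\Irr(\CC)$ through a finite quotient, then
$$
(\partial\CC)^{t,\alpha}\simeq\partial(\CC^{t,\alpha})
$$
as categories over $\CC^{t,\alpha}$.
\end{theorem}

\bp
By Lemma~\ref{lem:two}(iii), for $\theta\in W(\A,\BB)$ we can put
$$
\bar\theta=\frac1{|\Gamma/\Lambda|}\sum_{g\in\Gamma/\Lambda}\theta_g.
$$
Then $\bar\theta_h=\overline{\theta_h}=\bar\theta$ and $\bar\theta^h=\overline{\theta^h}$ for all $h\in\Gamma$.

Consider $\Pi\in W(\hat\CC,\partial\CC)$. It is $\CC$-linear, so $\bar\Pi^h=\bar\Pi=\bar\Pi_{h^{-1}}$. By Lemma~\ref{lem:two}(ii), $\bar\Pi F^{-1}$ is a $\CC^{t,\alpha}$-linear ucp map $\widehat{\CC^{t,\alpha}}\to(\partial\CC)^{t,\alpha}$. This proves (a).

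Next, let $\theta$ be a $\CC^{t,\alpha}$-linear ucp map of $(\partial\CC)^{t,\alpha}$. Then $\theta\in W(\partial\CC,\partial\CC)$ and $\bar\theta^h=\overline{\theta_{h^{-1}}}=\bar\theta$. So $\bar\theta$ is $\CC$-linear, and hence it is the identity. The identity map of a unital C$^*$-algebra is an extreme point of the set of ucp maps, so $\theta$ is the identity as well. This proves (b).
\ep

\subsection{Infinite quotients}

Recall that a compact $N$-space $X$ is a \emph{boundary} if, for every probability measure $\nu$ on $X$, the closure of $N\nu$ contains all Dirac measures. For $\CC=\Hilb_N$ the maps $P_m$ are the $N$-equivariant ucp maps of $\ell^\infty(N)$. So $(\partial\CC)(\un)$ is the $N$-injective envelope of $\C$, which is the algebra $C(\partial_FN)$ of functions on the Furstenberg boundary~\cite{KK}. For every boundary $X$ there is exactly one $N$-equivariant ucp map $C(X)\to C(\partial_FN)$, and it is an injective $*$-homomorphism~\cite{Fur2,KK}.

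Our counterexample is built on the following space. Let $I$ be a countably infinite set, $\LO(I)$ the compact space of linear orders on $I$, and $C$ the Cantor set. Put $X=\LO(I)\times C$. Permutations of $I$ act on $X$ through the first factor. For $i\in I$, let $Y_i\subset X$ be the set of points whose order has $i$ as its least element. These sets are closed, nonempty and pairwise disjoint.

\begin{lemma}\label{lem:boundary}
There is a countable set $\Sigma$ of homeomorphisms of $X$, each preserving every $Y_i$, with the following property. If a group $L$ of permutations acts transitively on $I$, then $X$ is a boundary for the group generated by $\Sigma$ and $L$.
\end{lemma}

\bp
Let $M,M'\subset I$ be disjoint nonempty finite sets. Let $O=O_{M,M'}$ be the clopen set of orders in which the least element of $M\cup M'$ lies in $M'$. The group $\Sym(M)$ acts freely on $O$. An order in $O$ cannot have its least element in $M$, so this action does not change whether there is a least element, or which one it is.

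Fix an order $<$ on $M$, and let $O'\subset O$ consist of the orders extending it. Then $(o,\sigma,c)\mapsto(\sigma o,c)$ is a homeomorphism
$$
O'\times\big(\Sym(M)\times C\big)\to O\times C.
$$
Thus every homeomorphism of the Cantor set $C_M=\Sym(M)\times C$ acts on $O\times C$. Extended by the identity, it gives a homeomorphism of $X$ preserving every $Y_i$. For each proper clopen subset of $C_M$ and each nonempty clopen subset, choose a homeomorphism of $C_M$ moving the first into the second. Let $\Sigma$ consist of the resulting homeomorphisms of $X$, for all $M$, $M'$ and $<$.

Let $\nu$ be a probability measure on $X$ and $\eps>0$. Let $V$ be a basic open set, given by an order $<$ on a finite set $M\neq\emptyset$ and a nonempty clopen set $C'\subset C$. It suffices to find a translate of $\nu$ giving $V$ measure greater than $1-2\eps$.

Since $\sum_i\nu(Y_i)\le1$, there is a finite $M_0\subset I$ with $\sum_{i\notin M_0}\nu(Y_i)<\eps$. As $L$ is transitive on an infinite set, Neumann's separation lemma gives $l\in L$ with $lM_0\cap M=\emptyset$. Then $(l\nu)(\bigcup_{i\in M}Y_i)<\eps$. The complement of $\bigcup_{i\in M}Y_i$ is the increasing union of the sets $O_{M,M'}\times C$. So $(l\nu)(O_{M,M'}\times C)>1-\eps$ for some $M'$.

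Restrict $l\nu$ to this set and project it to $C_M$. Some nonempty clopen subset of $C_M$ has measure less than $\eps$. Take $n\in\Sigma$ moving its complement into $\{1\}\times C'$. Then $(nl\nu)(V)>1-2\eps$.
\ep

\begin{theorem}\label{thm:counter}
Let $\Gamma$ be a countable group and $\Lambda_0$ a normal subgroup of infinite index. Then there are a $\Gamma$-graded category $\CC=\Hilb_N$ and a degree preserving action $\alpha$, trivial on $\Lambda_0$, such that $(\partial\CC)^{t,\alpha}$ has a nonzero proper tensor ideal. In particular, it is not unitarily monoidally equivalent to $\partial(\CC^{t,\alpha})$.
\end{theorem}

\bp
Take $I=\Gamma/\Lambda_0$, with unit $i_0$. Consider the commuting actions $l_g(i)=gi$ and $r_g(i)=ig^{-1}$ on $I$, and hence on $X$. Let $N_0$ be the countable group generated by the conjugates of $\Sigma$ under all $l_gr_h$. Its elements preserve every $Y_i$.

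Put $N=N_0\rtimes\Gamma$, where $g$ acts on $N_0$ by conjugation by $l_g$. The element $(n,g)$ acts on $X$ as $nl_g$, and $X$ is an $N$-boundary by Lemma~\ref{lem:boundary}. Grade $\CC=\Hilb_N$ by the projection $N\to\Gamma$ and put
$$
\alpha_g(n,h)=(r_gnr_g^{-1},h).
$$
This is an action by automorphisms that preserves the degrees and is trivial on $\Lambda_0$. On $X$ we have $\alpha_g(k)=r_gkr_g^{-1}$ for all $k\in N$.

Let $j\colon C(X)\to C(\partial_FN)=(\partial\CC)(\un)$ be the equivariant embedding. The ucp map $\alpha^{g^{-1}}jr_g$ is also $N$-equivariant, so it equals $j$. Hence $\alpha^g$ acts on $j(C(X))$ as $r_g$. For $k=(n,g)$ and $f\in C(\partial_FN)$ we have
$$
\iota_k\otimes_\alpha f=\iota_k\otimes\alpha^g(f)=\big(k\alpha^g(f)\big)\otimes\iota_k.
$$
The automorphism $f\mapsto k\alpha^g(f)$ acts on $j(C(X))$ as the homeomorphism $nl_gr_g$. This homeomorphism preserves $Y_{i_0}$, because $l_gr_g$ fixes $i_0$.

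It follows that the closed ideal $I_0\subset C(\partial_FN)$ generated by $j(C_0(X\setminus Y_{i_0}))$ is invariant under all these automorphisms. It is nonzero and proper, since $j$ is dual to a surjection and $\emptyset\ne Y_{i_0}\neq X$. The morphisms of $\partial\CC$ are matrices with entries $f\otimes\iota_k$, and those with all $f\in I_0$ form a nonzero proper tensor ideal of $(\partial\CC)^{t,\alpha}$.
\ep

Combining the last two theorems we get the following.

\begin{corollary}
For a countable group $\Gamma$, the equivalence $(\partial\CC)^{t,\alpha}\simeq\partial(\CC^{t,\alpha})$ holds for all $\Gamma$-graded categories $\CC$ and all degree preserving actions $\alpha$ if and only if $\Gamma$ is finite.
\end{corollary}

\section{Invariants of twisted algebraic groups}\label{sec:invariants}

In this section $K$ is an algebraically closed field of characteristic zero, $G$ is an affine algebraic group over $K$, and $A=\Pol(G)$. We fix an invariant cocentral action of an abelian group $\Gamma$ in the sense of~\cite{BNY2}. This is an algebra grading $A=\bigoplus_gA_g$ by nonzero subcoalgebras, together with an action $\alpha$ of $\Gamma$ by graded Hopf algebra automorphisms. The Hopf algebra $A^{t,\alpha}$ is the coalgebra $A$ with the product $a*b=a\alpha_g(b)$ for $a\in A_g$.

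Let $(R,\rho)$ be a left $A$-comodule algebra with an action $\beta$ of $\Gamma$ by algebra automorphisms such that $\rho\beta_g=(\alpha_g\otimes\beta_g)\rho$. It is graded by $R_g=\rho^{-1}(A_g\otimes R)$. The product $x*y=x\beta_g(y)$, $x\in R_g$, turns it into an $A^{t,\alpha}$-comodule algebra $R^{t,\beta}$.

\subsection{Semi-invariants}

Let $Q$ be a quantum subgroup of $G^{t,\alpha}$, given by a surjective Hopf algebra map $f\colon A^{t,\alpha}\to\Pol(Q)$. The space $\bigoplus_g(A_g\cap\ker f)$ is a graded Hopf ideal of $A^{t,\alpha}$. By~\cite[Lemma~2.5 and Proposition~2.1]{BNY2}, it is the ideal of a $\Gamma$-stable closed subgroup $H\subset G$. Replacing $G$ by $H$, which does not change $R^{t,\beta}$, we may assume that $f$ is injective on every $A_g$.

The set $\Gamma_Q=\{\lambda\in\Gamma\mid1\in f(A_\lambda)\}$ is a subgroup. For $\lambda\in\Gamma_Q$ let $\chi_\lambda\in A_\lambda$ be the unique element with $f(\chi_\lambda)=1$. By injectivity on homogeneous components, $\chi_\lambda$ is group-like, that is, a character of $H$. For the same reason
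$$
\chi_\lambda*\chi_\mu=\chi_{\lambda\mu},\qquad\chi_\lambda*a=a*\chi_\lambda\quad(a\in A_e).
$$
These data are the ones appearing in the classification of Hopf ideals in~\cite{CG}.

The second identity says that $\alpha_\lambda$ is trivial on $A_e$. The characters $c(\lambda,\mu)=\alpha_\lambda(\chi_\mu)\chi_\mu^{-1}$ lie in $A_e$, so they are multiplicative in $\lambda$. The first identity becomes
\begin{equation}\label{eq:chi}
\chi_{\lambda\mu}=\chi_\lambda\chi_\mu\,c(\lambda,\mu).
\end{equation}
Hence $c$ is a symmetric bicharacter on $\Gamma_Q$.

For a character $\chi$ of $H$ put $R^\chi=\{x\in R\mid\rho(x)=\chi\otimes x\}$. Note that $\beta_g(R^\chi)=R^{\alpha_g(\chi)}$.

\begin{proposition}\label{prop:semi}
For every quantum subgroup $Q$ of $G^{t,\alpha}$ we have $(R^{t,\beta})^Q=\bigoplus_{\lambda\in\Gamma_Q}R^{\chi_\lambda}$.
\end{proposition}

\bp
The spaces $R_g$ are subcomodules, so it suffices to consider a nonzero $x\in R_g$. If $x$ is invariant, then $1\otimes x=(f\otimes\iota)\rho(x)\in f(A_g)\otimes R$. So $g\in\Gamma_Q$, and $\rho(x)=\chi_g\otimes x$ by injectivity of $f$ on $A_g$. The converse is clear.
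\ep

When $\Gamma_Q$ is trivial this is~\cite[Proposition~3.4 and Remark~3.5]{BNY2}. In general, by~\eqref{eq:chi}, the right hand side need not even be a subalgebra of $R$.

\subsection{Classical invariant rings}

The action $\beta$ is \emph{locally finite} if every orbit spans a finite dimensional space. This is automatic if $\Gamma$ is finite, or if $\beta$ preserves a grading with finite dimensional components.

\begin{theorem}\label{thm:classical}
Assume that $R$ is a commutative domain and $\beta$ is locally finite. For any quantum subgroup $Q$ of $G^{t,\alpha}$ the following conditions are equivalent:
\begin{enumerate}
\item the algebra $(R^{t,\beta})^Q$ is commutative;
\item $(R^{t,\beta})^Q\simeq R^{G'}$ as algebras, for some closed subgroup $G'\subset G$.
\end{enumerate}
\end{theorem}

\bp
Only (i)$\Rightarrow$(ii) needs a proof. Put $S_\lambda=R^{\chi_\lambda}$, and let $\Gamma_+$ be the submonoid of those $\lambda\in\Gamma_Q$ for which $S_\lambda\ne0$. For nonzero $a\in S_\lambda$ and $b\in S_\mu$, commutativity says that the fraction
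$$
\phi(\lambda,\mu)=\beta_\lambda(b)/b=\beta_\mu(a)/a
$$
is symmetric in $\lambda,\mu$ and independent of $a$ and $b$. In particular, $\beta_\lambda$ fixes the ratio of any two nonzero elements of $S_\mu$. We claim that $\phi(\lambda,\mu)\in K^\times$.

We use the following observation. If $\phi$ and $\psi$ are nonzero elements of a field containing $K$, and the elements $\phi^n\psi^{\binom n2}$, $n\ge0$, span a finite dimensional space, then $\phi\in K$. Indeed, let $v$ be a valuation trivial on $K$. Elements with distinct valuations are linearly independent, so $nv(\phi)+\binom n2v(\psi)$ takes finitely many values. Hence $v(\phi)=0$. As this holds for all $v$, the element $\phi$ is algebraic over $K$.

Consider first $\phi=\phi(\mu,\mu)$. Put $c=c(\mu,\mu)$ and $b_n=\beta_\mu^n(b)$, so that $b_n\in R^{\chi_\mu c^n}$. By~\eqref{eq:chi} we have $\chi_{\mu^3}=\chi_\mu^3c^3$. Thus both $b_0b_1b_2$ and $b_1^3$ lie in $S_{\mu^3}$, and their ratio $\psi=b_0b_2/b_1^2$ is fixed by $\beta_\mu$. Since $\beta_\mu(\phi)=\phi\psi$, we get
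$$
b_n=b\,\phi^n\psi^{\binom n2}.
$$
By local finiteness and the observation, $\phi\in K$.

For general $\lambda$ and $\mu$ we now know that $\beta_\lambda(a)\in Ka$. So $\beta_\lambda$ fixes $\phi(\lambda,\mu)=\beta_\mu(a)/a$, and $\beta_\lambda^n(b)=\phi(\lambda,\mu)^nb$. The observation with $\psi=1$ proves the claim.

The element $\beta_\lambda(b)$ lies in $R^{\chi_\mu c(\lambda,\mu)}$ and is a nonzero multiple of $b$. Hence $c$ is trivial on $\Gamma_+\times\Gamma_+$, and so on $\Gamma'\times\Gamma'$, where $\Gamma'$ is the group generated by $\Gamma_+$. By~\eqref{eq:chi}, the map $\lambda\mapsto\chi_\lambda$ is a homomorphism on $\Gamma'$. Put
$$
G'=\bigcap_{\lambda\in\Gamma'}\ker\chi_\lambda\subset H.
$$
Then $\Pol(H/G')$ is spanned by these characters. By Proposition~\ref{prop:semi} we conclude that $R^{G'}=\bigoplus_{\lambda\in\Gamma'}S_\lambda=(R^{t,\beta})^Q$ as vector spaces.

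The two products on this space are related by $a*b=\phi(\lambda,\mu)ab$. The function $\phi$ is symmetric and bimultiplicative on $\Gamma_+$, so it extends to a symmetric bicharacter on $\Gamma'$. Since $K^\times$ is divisible, this bicharacter is a coboundary. Rescaling the homogeneous components gives the required isomorphism.
\ep

It is shown in~\cite[Section~3.2]{BNY2} that $\GL_{q^{-1},q}(2)$ is a graded twisting of $\GL(2)$, and that the quantum plane $K_{q^{-1}}[x,y]$ is the corresponding twisting of $K[x,y]$ by a linear action. We therefore get a sharp form of Theorem~3.9 and Corollary~3.11 of that paper. For finite subgroups of $\SL_{-1}(2)$, compare~\cite{CKWZ}.

\begin{corollary}
Let $Q$ be any quantum subgroup of $\GL_{q^{-1},q}(2)$. Then $K_{q^{-1}}[x,y]^Q$ is isomorphic to $K[x,y]^{G'}$ for a closed subgroup $G'\subset\GL(2)$ if and only if it is commutative. For $Q\subset\SL_{-1}(2)$ this happens if and only if $\{\pm1\}\subset Q$.
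\end{corollary}

\bp
The first statement is a case of Theorem~\ref{thm:classical}. By~\cite[Corollary~3.11]{BNY2} and its proof, the condition $\{\pm1\}\subset Q$ is sufficient, and a quantum subgroup $Q\subset\SL_{-1}(2)$ not satisfying it is classical. Such a $Q$ consists of diagonal and antidiagonal matrices whose two nonzero entries are mutually inverse. Its diagonal part is cyclic of odd order $n$.

If $Q$ is diagonal, the invariants $x^n$ and $y^n$ anticommute. Otherwise, after rescaling the variables, $Q$ is generated by its diagonal part and the flip of $x$ and $y$. Then $x^n+y^n$ and $xy(x^n-y^n)$ are invariant, and their commutator is $-2xy(x^{2n}-y^{2n})\neq0$.
\ep

\begin{remark}
For $\GL_{q^{-1},q}(2)$ the hypothesis of~\cite[Theorem~3.9]{BNY2} is not necessary. If $q$ has order $n\ge2$, the group $\{\diag(\zeta,1)\mid\zeta^n=1\}$ contains no nontrivial scalars, but its invariant ring $K[x^n,y]$ is commutative.
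\end{remark}

\end{document}
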